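\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\M}{\mathcal M}
\newcommand{\wM}{\widetilde{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
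\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bG}{\mathbf G}
\newcommand{\wG}{\widehat\Gamma}
\newcommand{\wH}{\widehat H}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\wt}{\tilde\tau}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The Prym--Narasimhan--Ramanan construction]{A direct proof of the
Prym--Narasimhan--Ramanan description of fixed Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected semisimple complex Lie group with centre $Z$, and $X$ a
compact Riemann surface. A finite subgroup $\Gamma$ of
$H^1(X,Z)\rtimes(\Aut(X)\times\Out(G))\times\C^*$ acts on the moduli space of
$G$-Higgs bundles over $X$, and a theorem of Barajas describes the stable and
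simple fixed points by twisted equivariant Higgs pairs on \'etale covers of $X$.
We prove it for all $\Gamma$ at once. The pair attached to a fixed point is a
connected component of the fixed set of a stabilizer, and all the twisting data
are read off from the group which preserves this component.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Background and statement of the problem}
\smallskip

\noindent Throughout, $X$ is a compact Riemann surface and $G$ is a connected
semisimple complex Lie group with centre $Z$ and Lie algebra $\g$. A $G$-Higgs
bundle can be tensored with a $Z$-bundle, pulled back by an automorphism of $X$
or twisted by an automorphism of $G$, and its Higgs field can be rescaled. In
this way the group
\begin{equation}\label{big}
H^1(X,Z)\rtimes(\Aut(X)\times\Out(G))\times\C^*
\end{equation}
acts on the moduli space $\M(X,G)$ of polystable $G$-Higgs bundles, preserving
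the stable and simple locus $\M_{ss}(X,G)$. The problem is to describe the points
fixed by a finite subgroup $\Gamma$.

Narasimhan--Ramanan \cite{NR} showed that a stable vector bundle fixed by a line
bundle of finite order is a direct image from an \'etale cover.
Garc\'ia-Prada--Ramanan \cite{GR} treated cyclic groups acting trivially on $X$,
by reduction of structure group. Barajas--Garc\'ia-Prada \cite{BG} joined the two
points of view using the twisted equivariant bundles of \cite{BGGM}. The answer
for arbitrary $\Gamma$ is the main result, Theorem D, of Barajas's thesis
\cite{B}; see also Barajas--Basu--Garc\'ia-Prada \cite{BBG}.

\medskip
\noindent{\bf Fixed points for an arbitrary finite group}
\smallskip

\noindent The answer is indexed by \emph{admissible data} $\cD$ (Definition
\ref{datum}). A datum specifies a connected reductive subgroup $G^\theta_0\le G$,
a weight space $\g^\theta_\mu\subset\g$, an \'etale cover $Y_\alpha\to X$, and a
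notion of twisted equivariant $(G^\theta_0,\g^\theta_\mu)$-Higgs pair on
$Y_\alpha$. Each such pair induces a $G$-Higgs bundle on $X$. Let $\wM(\cD)$ be
the set of isomorphism classes induced by polystable pairs.

\smallskip
{\bf Theorem A} (Theorem \ref{main}). {\it We have
$\M_{ss}(X,G)^\Gamma\subset\bigcup_{\cD}\wM(\cD)\subset\M(X,G)^\Gamma$.}
\smallskip

This is Theorem D of \cite{B}. One compatibility condition in its printed
statement has to be corrected for the statement to hold; Remark \ref{compare}
gives the correction and the reason for it.

\medskip
\noindent{\bf The proof and its relation to earlier work}
\smallskip

\noindent The proof in \cite{B} has three stages. Groups acting trivially on $X$
are handled with non-abelian cohomology and closed orbits in a variety of
cocycles. Automorphisms of $X$ are then added, without tensorization, by
transporting the resulting reduction and checking cocycle identities. Finally
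tensorization is restored, in a sketch. Polystability is obtained from a
Hitchin--Kobayashi correspondence for twisted equivariant pairs and a specially
constructed compact form. The introduction of \cite{BBG} lays out the same three
stages.

Here there is one stage. Let $X_\alpha\to X$, with Galois group $\Delta$,
trivialize the $Z$-bundles occurring in $\Gamma$. On the $(G\times\Delta)$-bundle
$Q=E\times_XX_\alpha$, tensorization is just one more automorphism of the
structure group. So if $(E,\phi)$ is simple and fixed, an extension of $\Gamma$
by $G\times\Delta$ acts on the manifold $Q$. Choose a point of $Q$, take the
finite group of elements which fix it and act trivially on $X$, and let $F$ be a
connected component of the fixed set of that group. Then $F$ is the required
bundle and $F/G^\theta_0$ is the required cover. The identities among the twisting
data hold because the stabilizer of $F$ is a group. This is Section
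\ref{sec-simple}. Section \ref{sec-poly} compares the two notions of
polystability. Apart from basic Lie theory and Harder--Narasimhan filtrations,
its only input is Simpson's tensor product theorem for Higgs vector bundles.

Several ingredients are borrowed. Reducing to a fixed subgroup is the idea of
\cite{GR}. Dividing by the identity component and writing the result in twisted
product coordinates comes from \cite{BGGM,BG,B}. Fixed sets of stabilizers are a
standard tool for transformation groups \cite{Br}, and Lemma \ref{leaf} ends with
a Frattini argument. The parabolic subalgebra bundle of an unstable bundle is due
to Atiyah--Bott \cite{AtB}. Socles were used for the semistable case by
Anchouche--Biswas \cite{AnB} and Biswas--Wilkin \cite{BW}, and for bundles with an
involution by Biswas--Garc\'ia-Prada--Hurtubise \cite{BGH}. Lemma
\ref{canonical} combines their approach with the normalizer argument of
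Borel--Tits \cite{BT}.

\section{Higgs bundles and group actions}

\subsection{Higgs pairs}
We let the structure group of a principal bundle act also on the left, by
$k(x):=xk^{-1}$. For a connected Galois cover this identifies the structure group
with the deck group. An automorphism of a Lie group and its differential have the
same name.

Let $H\le G$ preserve a subspace $V\subset\g$. An \textbf{$(H,V)$-Higgs pair}
$(F,\psi)$ on a Riemann surface is a holomorphic principal $H$-bundle $F$ with a
holomorphic $1$-form $\psi$ with values in $F(V)$. We view $\psi$ as a $V$-valued
form on the total space of $F$ which kills vertical vectors and satisfies
$h^*\psi=\Ad_h\psi$. A \textbf{$G$-Higgs bundle} is a $(G,\g)$-Higgs pair. It is
\textbf{simple} if its automorphism group is $Z$.

Let $\kappa$ be the Killing form of $\g$, to which $\perp$ will always refer. Call
$s\in\g$ \textbf{real} if $\ad s$ is diagonalizable with real eigenvalues. Its
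eigenspaces $\g_r$ define a filtration $\g_{\le r}$, a parabolic subgroup $P_s$
with Lie algebra $\g_{\le0}$, and a Levi subgroup $L_s$ with Lie algebra $\g_0$.
The $P_s$-orbit of $s$ is $s+\g_{<0}\cong P_s/L_s$. If $R$ is a bundle with
structure group contained in $P_s$, its Chern--Weil degree for the character
$\kappa(s,\cdot)$ of $\g_{\le 0}$ is
\begin{equation}\label{deg}
\deg(R,s)=\sum_r r\deg R(\g_{\le r}/\g_{<r})
=-\int_{\mathbb R}\deg R(\g_{\le r})\,dr .
\end{equation}
The second equality is summation by parts, using $\deg R(\g)=0$. A holomorphic
reduction of $(F,\psi)$ to $H\cap P_s$ (resp.\ $H\cap L_s$) is
\textbf{compatible} if the restriction of $\psi$ to it takes values in
$\g_{\le0}$ (resp.\ $\g_0$).

\begin{definition}\label{stability}
A $G$-Higgs bundle is \textbf{stable} if $\deg(R,s)>0$ for all real $s\ne0$ and
all compatible reductions $R$ to $P_s$. It is \textbf{polystable} if always
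$\deg(R,s)\ge0$, and equality implies that $R$ contains a compatible reduction to
$L_s$.
\end{definition}

Theorem A concerns only the points of the moduli spaces, so we treat these as
sets of isomorphism classes.

\subsection{The action of $\Gamma$}
Fix a finite subgroup $\Gamma$ of \eqref{big}, write its elements as
$\gamma=(\alpha_\gamma,\eta_\gamma,a_\gamma,\mu_\gamma)$, and set $N:=\ker\eta$.
The maps $\eta,a,\mu$ are homomorphisms, and
$\alpha_{\gamma\gamma'}=\alpha_\gamma\cdot(\eta_\gamma^{-1})^*a_\gamma(\alpha_{\gamma'})$.
For any automorphism $\vartheta$ in the class $a_\gamma$, the action is
\[
(E,\phi)\cdot\gamma=\bigl(\eta_\gamma^*\vartheta^{-1}(E\otimes\alpha_\gamma),\
\mu_\gamma\eta_\gamma^*\vartheta^{-1}(\phi)\bigr),
\]
where $\vartheta^{-1}(\cdot)$ is extension of structure group by
$\vartheta^{-1}$. Thus an isomorphism $(E,\phi)\to(E,\phi)\cdot\gamma$ is a
holomorphic map $f:E\to E\otimes\alpha_\gamma$ covering $\eta_\gamma$ such that
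\begin{equation}\label{iso}
f(eg)=f(e)\vartheta(g),\qquad f^*\phi=\mu_\gamma^{-1}\vartheta(\phi).
\end{equation}

If a connected Galois cover trivializes $\alpha_\gamma$, then $\alpha_\gamma$ is
associated to it by a unique homomorphism from the Galois group to $Z$, written
$\pair{\alpha_\gamma}{\cdot}$. Let $X_\alpha\to X$ be the smallest connected
cover trivializing every $\alpha_\gamma$. It is Galois, with finite abelian group
$\Delta$. By the formula for $\alpha_{\gamma\gamma'}$ it also trivializes every
$(\eta_\gamma^{-1})^*\alpha_{\gamma'}$, so each $\eta_\gamma$ lifts to
$X_\alpha$. For any lift $u$ and any $\delta\in\Delta$, that formula reads
\begin{equation}\label{cocycle}
\pair{\alpha_{\gamma\gamma'}}{\delta}
=\pair{\alpha_\gamma}{\delta}\,a_\gamma\bigl(\pair{\alpha_{\gamma'}}{u^{-1}\delta u}\bigr).
\end{equation}

\section{Twisted equivariant Higgs pairs}

This section recalls from \cite{B} the objects which appear in the theorem.

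\subsection{Twisted products}\label{sec-products}
Let $H$ be a connected reductive group. A \textbf{pinning} of $H$ consists of a
maximal torus $T$, a Borel subgroup $B_H\supset T$ and a root vector for each
simple root. Every class in $\Out(H)$ contains exactly one automorphism
preserving the pinning \cite[\S2]{Sp}. These automorphisms preserve the maximal
compact subgroup $K$ determined by the pinning, and $K\cap T$ is maximal compact
in $T$.

Let $\wH$ be a complex Lie group with identity component $H$ and finite component
group $\wG$. In each component $u$ choose $b_u$, with $b_1=1$, so that
$\tau_u:=\Int_{b_u}|_H$ preserves the pinning. Then
$c(u,u'):=b_ub_{u'}b_{uu'}^{-1}$ lies in $H$ and preserves the pinning, so it is
in the centre $Z(H)$. Hence $\tau$ is a homomorphism and, by associativity, $c$
is a normalized cocycle in $Z^2_\tau(\wG,Z(H))$. Conversely, given such $\tau$
and $c$, the rules
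\[
b_uhb_u^{-1}=\tau_u(h),\qquad b_ub_{u'}=c(u,u')b_{uu'}
\]
define a group $\bigsqcup_uHb_u$, the \textbf{twisted product}
$H\times_{\tau,c}\wG$. In it
\begin{equation}\label{d}
b_u^{-1}b_\lambda b_u=d(u,\lambda)\,b_{u^{-1}\lambda u},\qquad
d(u,\lambda):=c(u^{-1},u)^{-1}c(u^{-1},\lambda)c(u^{-1}\lambda,u).
\end{equation}

\subsection{\'Etale covers and admissible data}
For a homomorphism $\theta:N\to\Aut(G)$, let $G^\theta_0$ be the identity
component of the fixed subgroup, which is reductive, and put
\[
G_\theta:=\{g\in G\mid g^{-1}\theta_n(g)\in Z\ \ \forall n\in N\},\qquad
\g^\theta_\mu:=\{v\in\g\mid\theta_n(v)=\mu_nv\ \ \forall n\in N\}.
\]
The group $G_\theta$ has identity component $G^\theta_0$ and preserves
$\g^\theta_\mu$. We abbreviate $H:=G^\theta_0$ and $V:=\g^\theta_\mu$.

Given a connected Galois cover $Y\to X$, let $Y_\alpha$ be a connected component
of $Y\times_XX_\alpha$ and $\Lambda$ its Galois group over $X$. Let $\wG$ be the
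group of all lifts to $Y_\alpha$ of elements of $\eta(\Gamma)$, and
$\wG_\eta:=\{(\gamma,u)\in\Gamma\times\wG\mid u\text{ lifts }\eta_\gamma\}$.

\begin{definition}\label{datum}
An \textbf{admissible datum} $\cD$ consists of the following.
\begin{enumerate}
\item A homomorphism $\theta:N\to\Aut(G)$ lifting $a|_N$, and a pinning of $H$.
\item A subgroup $\oL\le G_\theta/H$ and a connected $\oL$-bundle $Y\to X$ whose
extension by $gH\mapsto g^{-1}\theta_n(g)$ is $\alpha_n$ for each $n\in N$, and
such that every $\eta_\gamma$ lifts to $Y_\alpha$.
\item A homomorphism $\tau:\wG\to\Aut(H)$ preserving the pinning, a normalized
cocycle $c\in Z^2_\tau(\wG,Z(H))$ and a section $t:\oL\to G_\theta$, with
\[
\Int_{t_\lambda}|_H=\tau_\lambda,\qquad
t_\lambda t_{\lambda'}=c(\lambda,\lambda')t_{\lambda\lambda'}
\qquad(\lambda,\lambda'\in\Lambda).
\]
Here $t$ is evaluated through $\Lambda\to\oL$. So the restrictions of $\tau$ and
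$c$ to $\Lambda$ factor through $\oL$, and $t$ identifies $H\times_{\tau,c}\oL$
with the preimage of $\oL$ in $G_\theta$.
\item Automorphisms $\wt_{\gamma,u}\in a_\gamma$ of $G$, for
$(\gamma,u)\in\wG_\eta$, such that
\begin{gather}
\wt_{\gamma,u}\wt_{\gamma',u'}=\Int_{c(u,u')}\wt_{\gamma\gamma',uu'},\notag\\
\wt_{n,1}=\theta_n,\qquad \wt_{\gamma,u}|_H=\tau_u,\qquad
\wt_{1,\lambda}|_V=\Ad_{t_\lambda}|_V,\notag\\
\wt_{\gamma,u}\bigl(d(u,\lambda)\,t_{u^{-1}\lambda u}\bigr)
=t_\lambda\pair{\alpha_\gamma}{\lambda}\label{compat}
\end{gather}
for all $n\in N$ and $\lambda\in\Lambda$.
\end{enumerate}
\end{definition}

Given a datum, put $\wH:=H\times_{\tau,c}\wG$ and
$J:=H\times_{\tau,c}\Lambda\le\wH$. By (3) we have homomorphisms
$j,j_\gamma:J\to G$,
\[
j(hb_\lambda):=ht_\lambda,\qquad
j_\gamma(hb_\lambda):=ht_\lambda\pair{\alpha_\gamma}{\lambda}.
\]
By \eqref{d}, equation \eqref{compat} and $\wt_{\gamma,u}|_H=\tau_u$ are together
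equivalent to
\begin{equation}\label{key}
\wt_{\gamma,u}\bigl(j(b_u^{-1}kb_u)\bigr)=j_\gamma(k)\qquad(k\in J).
\end{equation}
Moreover
$\wt_{\gamma,u}\theta_n=\wt_{\gamma n,u}=\theta_{\gamma n\gamma^{-1}}\wt_{\gamma,u}$.
So $\wt_{\gamma,u}$ preserves $V$, and
$\rho_u:=\mu_\gamma^{-1}\wt_{\gamma,u}|_V$ depends only on $u$.

\begin{definition}
A \textbf{$(\tau,c,\rho)$-twisted $\wG$-equivariant $(H,V)$-Higgs pair}, or
\textbf{$\cD$-pair}, is an $(H,V)$-Higgs pair $(F,\psi)$ on $Y_\alpha$ with an
extension of the $H$-action on $F$ to a holomorphic $\wH$-action, such that $b_u$
covers $u$ and $b_u^*\psi=\rho_u\psi$. (The twisted right action of \cite{B} is
$x\cdot u=b_u^{-1}(x)$.)

\textbf{Stability} and \textbf{polystability} are as in Definition
\ref{stability}, with $s$ running over the $\tau$-fixed elements of
$i\operatorname{Lie}K$, and with reductions to $H\cap P_s$ and $H\cap L_s$ which
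are \textbf{invariant}, that is, preserved by every $b_u$.
\end{definition}

\subsection{From pairs to fixed points}
If $(F,\psi)$ is a $\cD$-pair, then $F\to X$ is a principal $J$-bundle and
$k^*\psi=\Ad_{j(k)}\psi$ for $k\in J$. So $E:=F\times_jG$ has a unique Higgs
field $\phi$ which pulls back to $\psi$ under $x\mapsto[x,1]$. We call $(E,\phi)$
the \textbf{induced} $G$-Higgs bundle.

\begin{proposition}\label{fixed}
The induced $G$-Higgs bundle satisfies $(E,\phi)\cong(E,\phi)\cdot\gamma$ for all
$\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
We have $E\otimes\alpha_\gamma=F\times_{j_\gamma}G$. Choose $u$ with
$(\gamma,u)\in\wG_\eta$ and set
\begin{equation}\label{map}
f:F\times_jG\to F\times_{j_\gamma}G;\qquad
[x,g]\mapsto[b_u(x),\wt_{\gamma,u}(g)].
\end{equation}
Since $b_u(xk)=b_u(x)\,b_ukb_u^{-1}$, this is well defined exactly when
\eqref{key} holds. It covers $\eta_\gamma$, and it satisfies \eqref{iso} with
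$\vartheta=\wt_{\gamma,u}$ because
$b_u^*\psi=\mu_\gamma^{-1}\wt_{\gamma,u}(\psi)$.
\end{proof}

\section{Simple fixed points}\label{sec-simple}

In this section $(E,\phi)$ is a simple $G$-Higgs bundle isomorphic to
$(E,\phi)\cdot\gamma$ for all $\gamma\in\Gamma$. Put $\bG:=G\times\Delta$ and
$Q:=E\times_XX_\alpha$. This is a principal $\bG$-bundle over $X$, and we regard
$\phi$ as a form on it.

A \textbf{symmetry} consists of an element $\gamma\in\Gamma$, its \textbf{type},
and a biholomorphism $b$ of $Q$ covering a lift $u$ of $\eta_\gamma$ to
$X_\alpha$, such that for some $\vartheta_b\in a_\gamma$
\begin{equation}\label{sym}
bgb^{-1}=\vartheta_b(g),\qquad
b(u^{-1}\delta u)b^{-1}=\pair{\alpha_\gamma}{\delta}^{-1}\delta,\qquad
b^*\phi=\mu_\gamma^{-1}\vartheta_b(\phi)
\end{equation}
for all $g\in G$ and $\delta\in\Delta$. The first equation determines
$\vartheta_b$.

\begin{lemma}\label{ext}
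The symmetries form a group $\cA$, and the type gives an exact sequence
$1\to\bG\to\cA\to\Gamma\to1$.
\end{lemma}

\begin{proof}
Symmetries are closed under composition by \eqref{cocycle}. Elements of $\bG$ are
symmetries of type $1$. Any symmetry of type $1$ can be multiplied by one of them
so that $u$ and $\vartheta_b$ become trivial. It then comes from an automorphism
of $(E,\phi)$, so it lies in $Z$. Hence the symmetries of type $1$ are exactly
$\bG$. Every symmetry has a power of type $1$, so $\cA$ is a group.

The quotient of $Q$ by the subgroup
$\{\pair{\alpha_\gamma}{\delta}^{-1}\delta\mid\delta\in\Delta\}$ is
$E\otimes\alpha_\gamma$. This identifies $Q$ with
$(E\otimes\alpha_\gamma)\times_XX_\alpha$, the subgroup acting on the second
factor only. If $f$ satisfies \eqref{iso} and $u$ lifts $\eta_\gamma$, then
$f\times u:E\times_XX_\alpha\to(E\otimes\alpha_\gamma)\times_XX_\alpha$ is
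therefore a symmetry of type $\gamma$.
\end{proof}

For $q\in Q$, let $S_q$ be the group of symmetries with type in $N$ which fix
$q$. Symmetries with type in $N$ preserve each fibre of $Q\to X$, on which $\bG$
acts simply transitively. Hence
\[
S_q\xrightarrow{\ \sim\ }N,\qquad\text{and}\qquad
S_{b(q)}=bS_qb^{-1}\quad(b\in\cA).
\]
Fix $q_0$ and put $S:=S_{q_0}$. Restricting $\vartheta$ to $S\cong N$ gives a
homomorphism $\theta:N\to\Aut(G)$ lifting $a|_N$. Replacing $q_0$ by $g(q_0)$
conjugates $\theta$ by $\Int_g$. The elements of $S$ act on $X_\alpha$ as deck
transformations with a fixed point, hence trivially. So by \eqref{sym} the
centralizer of $S$ in $\bG$ is
\begin{equation}\label{cent}
\bG^S=\{(g,\delta)\mid g^{-1}\theta_n(g)=\pair{\alpha_n}{\delta}\ \ \forall n\in N\}
\subset G_\theta\times\Delta .
\end{equation}
Its identity component is $H=G^\theta_0$. Let $F$ be the connected component of
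$q_0$ in the fixed set $Q^S$, let $\cB\le\cA$ be the stabilizer of $F$, and let
$J:=\cB\cap\bG$.

\begin{lemma}\label{leaf}
We have $H\le J\le\bG^S$, and $F\to X$ is a principal $J$-bundle. The group $S$
is normal in $\cB$, and $\cB\to\Gamma$ is surjective.
\end{lemma}

\begin{proof}
All the groups $S_q$ have the same order, so
$Q^{S_q}=\{q'\mid S_{q'}=S_q\}$. These sets therefore partition $Q$, and $\cA$
permutes them. A finite group action can be linearized near a fixed point, so
$Q^{S_q}$ is a complex submanifold with tangent space $(T_qQ)^{S_q}$ at $q$.
Since $S_q$ acts trivially on $X$, averaging shows that this space surjects onto
the tangent space of $X$. So each set of the partition maps submersively to $X$
and has open image. Two sets meeting the same fibre are $\bG$-translates of each
other, and so have the same image. As $X$ is connected, every image is $X$.

The fibres of $Q^S\to X$ are orbits of $\bG^S$. Thus $Q^S$ is a principal
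$\bG^S$-bundle, and its component $F$ is a principal bundle for the open subgroup
$J$. For $b\in\cB$ we have $bSb^{-1}=S_{b(q_0)}=S$. Finally, given $b\in\cA$,
choose $k\in\bG$ with $kb(q_0)\in F$. Then $kb(F)$ and $F$ are components of sets
of the partition, and they meet. So $kb\in\cB$.
\end{proof}

\begin{proposition}\label{simple}
The $G$-Higgs bundle $(E,\phi)$ is induced by a $\cD$-pair for some admissible
datum $\cD$. The representative $\theta$ of its $\Int(G)$-conjugacy class, and
the pinning of $G^\theta_0$, may be prescribed.
\end{proposition}

\begin{proof}
Choose $q_0$ so that $\theta$ is the prescribed representative. The group
$\wH:=\cB/S$ acts on $F$. By Lemma \ref{leaf} and $S\cong N$, it is an extension
of $\eta(\Gamma)$ by $J$, and
\[
\cB=\Gamma\times_{\eta(\Gamma)}\wH .
\]
We read off the datum from these groups.

\emph{The cover.} Let $j:J\to G_\theta$ be the first projection, and put
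$\oL:=j(J)/H$ and $\Lambda:=J/H\le\oL\times\Delta$. Then $F/H$ is a connected
$\Lambda$-bundle over $X$. Let $Y$ be the associated $\oL$-bundle, which is
connected. The natural map $F/H\to Y\times_XX_\alpha$ is injective, so
$F/H=Y_\alpha$. The group $\wH/H$ acts on $Y_\alpha$ and is an extension of
$\eta(\Gamma)$ by $\Lambda$. Hence every $\eta_\gamma$ lifts and $\wH/H=\wG$.
Together with \eqref{cent}, this gives (2) of Definition \ref{datum}.

\emph{The twisting.} Choose a section $t:\oL\to j(J)$ preserving the pinning,
with $t_1=1$. For $\lambda=(\bar\lambda,\delta)\in\Lambda$ put
$b_\lambda:=(t_{\bar\lambda},\delta)\in J$, and choose the remaining $b_u\in\wH$
as in Section \ref{sec-products}. This gives $\tau$ and $c$ with
$\wH=H\times_{\tau,c}\wG$, and (3) holds because $j$ is a homomorphism. Put
$\wt_{\gamma,u}:=\vartheta_b$, where $b=(\gamma,b_u)\in\cB$. The homomorphism
$\vartheta$ is $\theta$ on $S$ and $\Int\circ j$ on $J$. This gives the product
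rule in (4), $\wt_{n,1}=\theta_n$ and $\wt_{1,\lambda}=\Int_{t_\lambda}$. For
$k=(g,\delta)\in J$, conjugate $b_u^{-1}kb_u$ by $b$ using \eqref{sym} and take
the component in $G$. The result is
\[
g=\wt_{\gamma,u}\bigl(j(b_u^{-1}kb_u)\bigr)\pair{\alpha_\gamma}{\delta}^{-1},
\]
which is \eqref{key}. So (4) holds.

\emph{The Higgs field.} Let $\psi:=\phi|_F$. The last equation of \eqref{sym},
applied to $S$, says that $\psi$ takes values in $V$. Applied to $(\gamma,b_u)$,
it says that $b_u^*\psi=\rho_u\psi$. So $(F,\psi)$ is a $\cD$-pair. It induces
$(E,\phi)$, since the projection $F\to E$ is equivariant for $j$.
\end{proof}

\section{Polystability}\label{sec-poly}

\subsection{The adjoint Higgs bundle}
Let $(E,\phi)$ be any $G$-Higgs bundle and let $\cE$ be the Higgs vector bundle
$(E(\g),\ad\phi)$, which is self-dual by $\kappa$. Semistable Higgs vector
bundles of degree $0$ form an abelian category in which morphisms have constant
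rank and objects have finite length. Its semisimple objects are the polystable
ones. We use the following theorem of Simpson \cite[Theorem 1 and Corollary
3.8]{Si}: \emph{a tensor product of semistable Higgs vector bundles on $X$ is
semistable, and a tensor product of polystable ones of degree $0$ is polystable.}

\begin{lemma}\label{adjoint}
If $\cE$ is polystable, so is $(E,\phi)$.
\end{lemma}

\begin{proof}
For a compatible reduction $R$ to $P_s$, each $R(\g_{\le r})$ is a Higgs
subbundle of $\cE$, so $\deg(R,s)\ge0$ by \eqref{deg}. If equality holds, these
subbundles all have degree $0$, and $R(\g_{\le0})\to R(\g_{\le0}/\g_{<0})$ splits
as a map of Higgs bundles. The section $s$ of the quotient is killed by
$\ad\phi$, so it lifts to a section commuting with $\phi$. This lift is an
equivariant map $R\to s+\g_{<0}\cong P_s/L_s$, and the preimage of $s$ is a
compatible reduction to $L_s$.
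\end{proof}

Call a Higgs subbundle of $\cE$ \textbf{characteristic} if it is preserved by
every automorphism of the Lie algebra bundle $E(\g)$ which covers an automorphism
of $X$ and multiplies $\phi$ by a constant. Call a subalgebra of $\g$
\textbf{nil} if its elements are $\ad$-nilpotent. A subalgebra $\p$ is parabolic
as soon as $\p^\perp$ is a nil subalgebra. Indeed, $\p^\perp$ then lies in the
nilradical $\mathfrak b^\perp$ of a Borel subalgebra $\mathfrak b$, so
$\p\supset\mathfrak b$.

\begin{lemma}\label{canonical}
If $\cE$ is not polystable, it has a characteristic Higgs subbundle $\cP$ of
parabolic subalgebras such that either $\deg\cP>0$, or $\deg\cP=0$ and
$\cP^\perp$ is not a direct summand of the Higgs bundle $\cE$.
\end{lemma}

\begin{proof}
Suppose that $\cE$ is not semistable, and index its Harder--Narasimhan filtration
$\cE^{\ge r}$ by slopes. Simpson's theorem gives
$[\cE^{\ge r},\cE^{\ge r'}]\subset\cE^{\ge r+r'}$. So $\cP:=\cE^{\ge0}$ is a
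bundle of subalgebras and $\cP^\perp=\cE^{>0}$ is a bundle of nil subalgebras.
Thus $\cP$ is parabolic. It is characteristic and has positive degree.

Now suppose that $\cE$ is semistable, and work in the abelian category above. Let
$\cW$ be the socle of $\cE$, its largest polystable subobject, and put
$\cN:=\cW\cap\cW^\perp$. By Simpson's theorem, every morphism
$\cW^{\otimes m}\to\cE$ lands in $\cW$. Applied to the bracket, this shows that
$\cW$ is a bundle of subalgebras, and then so is $\cN$ by invariance of $\kappa$.
Applied to
\[
w_1\otimes\dots\otimes w_m\mapsto
\tr\bigl(\ad w_1\cdots\ad w_m\ad(\cdot)\bigr)\in\cE^*\cong\cE,
\]
it shows that $\tr\bigl((\ad x)^{m+1}\bigr)=0$ for $x\in\cN$ and $m\ge1$. So the
fibres of $\cN$ are nil.

Let $\cU\supset\cN$ be maximal among characteristic subobjects whose fibres are
nil subalgebras. Let $\cP$ be its normalizer, the kernel of
$\cE\to\cU^*\otimes(\cE/\cU)$. It is a characteristic subobject, so it has degree
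$0$. Write $\fu\subset\p$ for the fibres at a point. As $\fu$ is a nil ideal of
$\p$, it lies in $\p\cap\p^\perp$. Also $\p$ is the Lie algebra of an algebraic
subgroup of $G$, and $\p\cap\p^\perp$ is the Lie algebra of its unipotent radical,
because $\kappa$ is non-degenerate on a Levi factor. Maximality gives
$\cP\cap\cP^\perp=\cU$. Therefore $\fu$ kills no non-zero vector of
$\p^\perp/\fu$, since a representative would lie in $\p\cap\p^\perp$. By Engel's
theorem $\p^\perp=\fu$, so $\p$ is parabolic.

Suppose finally that $\cE=\cU\oplus\cC$. The socle of $\cC\cap\cW^\perp$ lies in
$\cC\cap\cN=0$. So $\cC$ embeds in $\cE/\cW^\perp\cong\cW^*$ and is polystable.
Then $\cP\cong(\cE/\cU)^*\cong\cC^*$ and its subobject $\cU$ are polystable too.
Hence $\cE$ is polystable, a contradiction.
\end{proof}

\subsection{Extension of structure group}

\begin{proposition}\label{poly}
Let $(F,\psi)$ be a $\cD$-pair inducing $(E,\phi)$.
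\begin{enumerate}
\item If $(E,\phi)$ is stable, then $(F,\psi)$ is stable, and hence polystable.
\item If $(F,\psi)$ is polystable, then $(E,\phi)$ is polystable.
\end{enumerate}
\end{proposition}

\begin{proof}
If $s\in i\operatorname{Lie}K$ is fixed by $\tau$, then every $t_\lambda$ lies in
$L_s$. So an invariant compatible reduction $R\subset F$ to $H\cap P_s$ gives a
compatible reduction $\{[x,g]\mid x\in R,\ g\in P_s\}$ of $E$, of degree
$\deg(R,s)/|\Lambda|$. This proves (1). In the same way, an invariant compatible
reduction to $H\cap L_s$ gives a compatible reduction of $E$ to $L_s$.

For (2), by Lemma \ref{adjoint} it suffices to show that $\cE$ is polystable.
Suppose not, and take $\cP$ from Lemma \ref{canonical}. We turn it into an
invariant reduction of $F$. For $x\in F$ put
$\p(x):=\{v\in\g\mid[x,v]\in\cP\}$. This is an $H$-equivariant holomorphic map
from $F$ to the compact manifold of parabolic subalgebras of $\g$. The maps
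\eqref{map} induce automorphisms of $E(\g)$ which preserve the characteristic
subbundle $\cP$, so
\begin{equation}\label{equiv}
\p(b_u(x))=\wt_{\gamma,u}\,\p(x).
\end{equation}
Taking $u=1$ shows that $\p(x)$ is fixed by $\theta(N)$. The tangent space of the
$\theta(N)$-fixed locus at a point $\p$ is $(\g/\p)^N=\h/(\h\cap\p)$, where
$\h=\operatorname{Lie}H$. So the $H$-orbits in this locus are open, and they are
its connected components. Since $F$ is connected, its image is a single compact
orbit, that is, a flag variety of $H$. This contains exactly one point $\p$ fixed
by $B_H$. Each $\wt_{\gamma,u}$ preserves the orbit and $B_H$, so it fixes $\p$.

Consider the affine space
\[
A:=\{s\in\g\mid\kappa(s,v)=-\tr(\ad v|_\p)\ \ \forall v\in\p\}=s_0+\p^\perp,
\]
where $s_0$, in a Cartan subalgebra of $\p$, is dual to minus the sum of the
roots in $\p^\perp$. The element $s_0$ is real and has $\g_{\le0}=\p$. The same
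holds for every $s\in A$, since $A$ is the $P_{s_0}$-orbit of $s_0$. As $c$ takes
values in $Z(H)\subset T$, the group generated by $\Ad(T)$ and the
$\wt_{\gamma,u}$ is a finite extension of a torus. It preserves $A$, so by
averaging it fixes some $s\in A$. Being fixed by $\theta(N)$ and $T$, this $s$
lies in $\operatorname{Lie}T$. It is real and $T$ acts on $\g$ with finite
kernel, so $s\in i\operatorname{Lie}K$. It is also fixed by $\tau$.

Now $R:=\{x\in F\mid\p(x)=\p\}$ is a reduction to $H\cap P_s$, invariant by
\eqref{equiv}. It is compatible, because $\phi$ normalizes $\cP$ and a parabolic
subalgebra is its own normalizer. By the definition of $A$,
\[
\deg(R,s)=-\deg R(\p)=-|\Lambda|\deg\cP\le0 .
\]
Polystability of $(F,\psi)$ forces $\deg\cP=0$ and gives an invariant compatible
reduction of $R$ to $H\cap L_s$. The corresponding reduction $E'\subset E$ to
$L_s$ splits the Higgs bundle $\cE$ as $E'(\g_{<0})\oplus E'(\g_{\ge0})$. The
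first summand is $\cP^\perp$, contrary to the choice of $\cP$.
\end{proof}

\section{The general theorem}

Recall that $\wM(\cD)$ is the set of isomorphism classes of $G$-Higgs bundles
induced by polystable $\cD$-pairs.

\begin{theorem}\label{main}
Let $\Gamma$ be a finite subgroup of \eqref{big}.
\begin{enumerate}
\item For every admissible datum $\cD$ we have $\wM(\cD)\subset\M(X,G)^\Gamma$.
\item Choose one $\theta$ in each $\Int(G)$-conjugacy class of lifts of
$a|_{\ker\eta}$, and a pinning of each $G^\theta_0$. Then
\[
\M_{ss}(X,G)^\Gamma\subset\bigcup_{\cD}\wM(\cD),
\]
where $\cD$ runs over the admissible data which use these choices.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{fixed} together with Proposition \ref{poly}(2). Part
(2) is Proposition \ref{simple} together with Proposition \ref{poly}(1).
\end{proof}

\begin{remark}\label{compare}
We compare this with the statement in \cite[Section 10.3]{B}.

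\emph{Indices.} There the conjugacy classes of lifts are written $\beta\theta$,
with $[\beta]\in H^1_\theta(\ker\eta,\Int(G))$ and $\theta$ a fixed lift. The
class $[\tau]\in\Hom(\wG,\Out(H))$ is lifted by a splitting of
$\Aut(H)\to\Out(H)$, which is what the pinning provides. Changing $c$ within its
class amounts to multiplying the $b_u$ by elements of $Z(H)$ and adjusting $t$
and $\wt$ accordingly, which does not change the induced Higgs bundles. The index
$[\sigma]$ subdivides each moduli space by the action at the isotropy points, and
does not affect the union.

\emph{Tacit conditions.} We have spelled out three things which \cite{B} uses in
order to map its moduli spaces to $\M(X,G)^\Gamma$. Every $\eta_\gamma$ lifts to
$Y_\alpha$. The map $\wt_{1,\lambda}$ agrees with $\Ad_{t_\lambda}$ on $V$, so
that the Higgs field descends to $X$. The stability parameter is $0$, as it must
be for semisimple $G$.

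\emph{The correction.} In place of \eqref{compat}, the printed statement imposes
two conditions. The first is
$d(u,\lambda)\,\wt_{\gamma,u}^{-1}(t_\lambda)\,t_{u^{-1}\lambda u}^{-1}
=\pair{\alpha_\gamma}{\lambda}$. The second, carried over from the case of
trivial $\alpha$, is that $\wt$ induce the map called $e_{\tau,c}$ there; this is
\eqref{compat} without the factor $\pair{\alpha_\gamma}{\lambda}$. At
$(\gamma,u)=(n,1)$ the second gives $\theta_n(t_\lambda)=t_\lambda$, which
contradicts the condition on $Y$ unless $\alpha_n$ is trivial. Read literally,
the union would thus be empty even in the situation of \cite{NR}. Equation
\eqref{compat} replaces both conditions. It has the same terms as the first and
reduces to the second when $\alpha$ is trivial. Its form is forced, since it is
exactly the condition for \eqref{map} to be well defined.
\end{remark}

\end{document}
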